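# Dropping the last face: a short proof of Yekutieli's theorems on continuous Hochschild cochains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yekutieli proved that on a smooth separated scheme $X$ the continuous Hochschild cochains with values in any $\mathcal O_X$-module $M$ compute $R\mathcal Hom_{\mathcal O_{X\times X}}(\mathcal O_X,M)$. He also proved that this complex decomposes when $(\dim X)!$ is invertible. We deduce both theorems from one observation: deleting the last term of the Hochschild differential turns the cochain complex into an acyclic resolution of $M$, whose central sections form the original complex. The first theorem follows at once, and the second follows by counting ranks. The proof uses neither the structure of injective modules nor the affine Hochschild–Kostant–Rosenberg theorem, and it works over any commutative ring.

## 1. Introduction

Let $k$ be a commutative ring and $X$ a smooth separated $k$-scheme. Put $\mathcal O=\mathcal O_X$, $\Omega^q=\Omega^q_{X/k}$ and $Y=X\times_kX$, and let $\mathcal T$ be the tangent sheaf. We regard sheaves on $X$ as sheaves on $Y$ through the diagonal.

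For an $\mathcal O$-module $M$, not necessarily quasi-coherent, let
$$C^\bullet(M)=\mathcal Hom^{\rm cont}_{\mathcal O}\big(\widehat{\mathcal C}^{\,\bullet}(X),M\big)$$
be the complex of continuous Hochschild cochains, recalled in §2. Let $L^\bullet(M)$ be the complex with zero differential and terms
$$L^q(M)=\mathcal Hom_{\mathcal O}(\Omega^q,M)=\textstyle\bigwedge^q\mathcal T\otimes M .$$
The rule $\pi(a_1,\dots,a_q)=da_1\wedge\dots\wedge da_q$ induces a map of complexes $\pi^*:L^\bullet(M)\to C^\bullet(M)$.

**Theorem A.** *For every $\mathcal O$-module $M$ there is an isomorphism*
$$C^\bullet(M)\cong R\mathcal Hom_{\mathcal O_Y}(\mathcal O,M)$$
*in $D(\operatorname{Mod}\mathcal O_Y)$, functorial in $M$.*

**Theorem B.** *Let $X$ have relative dimension $n$, and let $M$ be any $\mathcal O$-module. Then $\pi^*:L^\bullet(M)\to C^\bullet(M)$ is a quasi-isomorphism if and only if $n!$ acts invertibly on $M$.*

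Combining the theorems and taking hypercohomology gives the global decomposition.

**Corollary.** *If $X$ has relative dimension $n$ and $n!\in k^\times$, then for every $\mathcal O$-module $M$,*
$$\operatorname{Ext}^i_{\mathcal O_Y}(\mathcal O,M)\cong\bigoplus_q H^{i-q}\big(X,\textstyle\bigwedge^q\mathcal T\otimes M\big).$$

### Previous results and proofs

For $k$ noetherian and $X$ of finite type, Theorem A, the case $n!\in k^\times$ of Theorem B, and the Corollary are the main results of Yekutieli [Y, Theorems 0.3 and 0.4, Corollary 0.6]. They extend work of Hochschild–Kostant–Rosenberg (HKR) [HKR], Swan [S] and Kontsevich [K]. The converse in Theorem B is in [Y, Theorem 4.8], for $M=\mathcal O$ and $k$ Gorenstein of finite Krull dimension.

Yekutieli's two proofs are separate.

- For Theorem A he classifies the injective discrete modules on the formal neighbourhood of the diagonal. He then constructs noncanonical compatible isomorphisms between injective hulls.
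- For Theorem B he starts from the HKR theorem for polynomial rings. He upgrades it to a graded homotopy equivalence, changes base along an étale map, and completes.

Calaque, Rossi and Van den Bergh [CRV] prove a version of the comparison for Lie algebroids over a field of characteristic zero. They too work with injectives in the category of discrete modules, which they control by truncated Koszul complexes.

In the $C^\infty$ and formal settings, the local cohomology can be computed by comparing topological bar and Koszul resolutions; see [C], [B+] and [Do, Appendix B]. It can also be computed by a symbol calculus and a van Est double complex [DESW].

There are also short constructions of the derived HKR decomposition, such as Kashiwara's construction developed in [G], and those in [AC] and [AV, §3]. These do not concern $C^\bullet(M)$, so they do not by themselves give Theorem A or B.

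### What is new

The contribution is the proof. It makes two simplifications.

1. **The cochain complex supplies its own resolution.** The resolution is explicit, global and functorial. It replaces the study of injective discrete modules in [Y] and [CRV].
2. **Theorem B needs no second cohomology computation.** Theorem A gives the rank of the cohomology. What remains is that a surjective square matrix is invertible. No comparison of bar and Koszul resolutions is constructed, and no form of the HKR theorem is quoted.

As by-products, the noetherian, quasi-compactness and Gorenstein hypotheses disappear. Theorems A and B are proved in §§3–4. In §5 we recover the more general forms for complexes, [Y, Theorems 2.8 and 4.5].

The individual devices are classical. Omitting a face is décalage [I], and the resulting complex is a cobar resolution. Lemma 2 is a form of the familiar vanishing of Hochschild cohomology with values in differential operators; see [BNWW] for manifolds. The antisymmetrization in §4 and its factor $q!$ are standard [L, §1.3]. We prove what we need of each.

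We assume only the following general facts.

- A smooth scheme is locally étale over an affine space. An étale morphism is flat, and a section of one is an open immersion [EGA, §17].
- For any ring $A$, the Koszul complex of the variables in $A[z_1,\dots,z_n]$ resolves $A$.
- Right derived functors can be computed by acyclic resolutions. The sheaves $\mathcal Ext^i$ can be computed by a finite-rank locally free resolution of the first argument [H, III.1.2A, III.6.5].

## 2. The cochain complex

Write points of $X^{q+2}$ as $(x_0,\dots,x_{q+1})$. Let $P_q$ be the sheaf-theoretic restriction of $\mathcal O_{X^{q+2}}$ to the diagonal $X$, and let $I_q=\ker(P_q\to\mathcal O)$. Modules over $P_0$ are the same as $\mathcal O_Y$-modules supported on the diagonal. Such a module is *discrete* if each local section is locally killed by a power of $I_0$. Every $\mathcal O$-module is discrete.

Make $P_q$ a $P_0$-algebra through the **first and last** coordinates. For discrete $M$ put
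$$C^q(M)=\varinjlim_m\ \mathcal Hom_{P_0}(P_q/I_q^m,M).$$
This is the sheaf of $P_0$-linear maps $P_q\to M$ that are *continuous*, meaning that they locally kill a power of $I_q$. In particular $C^0(M)=M$.

Yekutieli's sheaf $\widehat{\mathcal B}_q(X)$ is the $I_q$-adic completion of $P_q$, and his $\widehat{\mathcal C}_q(X)$ is $\widehat{\mathcal B}_q(X)\otimes_{P_0}\mathcal O$. Thus $C^q(M)$ is his sheaf of continuous cochains.

There are continuous $P_0$-algebra maps
$$d_i:P_q\to P_{q-1}\quad(q\ge1,\ 0\le i\le q),\qquad s:P_q\to P_{q+1}.$$
The face $d_i$ is restriction to $\{x_i=x_{i+1}\}$. The map $s$ is pullback along the projection that forgets the penultimate coordinate. On a tensor $a_0\otimes\dots\otimes a_{q+1}$, the map $d_i$ multiplies $a_i$ and $a_{i+1}$, and $s$ inserts $1$ before the last factor. Hence
$$d_id_j=d_{j-1}d_i\quad(i<j),\tag{1}$$
and on $P_q$,
$$d_is=sd_i\quad(i<q),\qquad d_qs=d_{q+1}s=\mathrm{id}.\tag{2}$$
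The Hochschild differential is
$$\delta f=\sum_{i=0}^{q+1}(-1)^i f\circ d_i,\qquad f\in C^q(M).$$

Finally, write $Z=\mathcal Hom_{\mathcal O_Y}(\mathcal O,-)$. For a $P_0$-module $N$, the sheaf $Z(N)$ consists of the sections killed by $I_0$.

## 3. Proof of Theorem A

Let $M$ be discrete. We make two changes to $C^\bullet(M)$. First, drop the last face:
$$\delta'f=\sum_{i=0}^{q}(-1)^i f\circ d_i,\qquad f\in C^q(M).$$
Second, let $P_0$ act through the **last two** coordinates:
$$\big((a\otimes b)\cdot f\big)(p)=f\big((1\otimes\dots\otimes1\otimes a\otimes b)\,p\big).$$
On $C^0(M)=M$ this is the given action. For $q\ge0$, let $R^q=R^q(M)$ denote $C^{q+1}(M)$ with the new action. For example, $R^0(\mathcal O)$ is the bimodule of differential operators on $X$.

**Lemma 1.**

(a) *The sequence $0\to M\xrightarrow{\delta'}R^0\xrightarrow{\delta'}R^1\to\cdots$ is an exact complex of $\mathcal O_Y$-modules. As a complex of abelian sheaves it has a contraction natural in $M$.*

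(b) *The maps $g\mapsto g\circ d_{q+1}$ form an isomorphism of complexes $C^\bullet(M)\cong Z(R^\bullet)$. It is $\mathcal O_Y$-linear when $M$ is an $\mathcal O$-module.*

*Proof.* (a) Identity (1) gives $\delta'^2=0$. Every face except the last commutes with pullback from the last two coordinates, so $\delta'$ is linear for the new action. By (2), for $f\in C^q(M)$,
$$(\delta'f)\circ s-\delta'(f\circ s)=(-1)^qf,$$
where $f\circ s$ is read as $0$ if $q=0$. Thus $f\mapsto(-1)^{q-1}f\circ s$ is a contraction.

(b) The pullback of $I_0$ from the last two coordinates generates the kernel of $d_{q+1}:P_{q+1}\to P_q$. This map is surjective and carries $I_{q+1}$ onto $I_q$. So $f\in R^q$ is killed by $I_0$ exactly when $f=g\circ d_{q+1}$ for a unique $g\in C^q(M)$. By (1),
$$\delta'(g\circ d_{q+1})=\sum_{i=0}^{q+1}(-1)^i g\circ d_i\circ d_{q+2}=(\delta g)\circ d_{q+2}.$$
The new action of $a\otimes b$ on $g\circ d_{q+1}$ corresponds to the ordinary action of $1\otimes ab$ on $g$. If $M$ is an $\mathcal O$-module, this is also the ordinary action of $a\otimes b$. ∎

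Smoothness enters in showing that $R^q$ is $Z$-acyclic. This is a local question, so suppose there is an étale map $t=(t_1,\dots,t_n):X\to\mathbb A^n_k$.

For $q\ge-1$, consider the functions $z_i=t_i(x_{q+1})-t_i(x_{q+2})$ on $X^{q+3}$. The map
$$(\text{forget }x_{q+1},\ z):X^{q+3}\longrightarrow X^{q+2}\times\mathbb A^n$$
is étale, being a base change of $t$ followed by a translation. The locus $\Sigma=\{x_{q+1}=x_{q+2}\}$ is a section of the étale map $\{z=0\}\to X^{q+2}$, so it is open in $\{z=0\}$. Hence the $z_i$ generate the ideal of $\Sigma$ near $\Sigma$. By flatness, their Koszul complex resolves $\mathcal O_\Sigma$ there, and $(z)^j/(z)^{j+1}$ is free over $\mathcal O_\Sigma$ on the monomials of degree $j$. We use two consequences.

- **(K)** Taking $q=-1$, the Koszul complex of the elements $y_i=t_i\otimes1-1\otimes t_i$ resolves $\mathcal O$ near the diagonal. So for a $P_0$-module $N$, the sheaves $\mathcal Ext^p_{\mathcal O_Y}(\mathcal O,N)$ are the cohomology of the Koszul cochain complex $K^\bullet(N)$ of $y_1,\dots,y_n$ acting on $N$. Its terms are $K^p(N)=N^{\binom np}$.
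- **(T)** For $q\ge0$, the quotient $P_{q+1}/(z)^m$ is a free $P_q$-module, via $s$, on the monomials $z^\alpha$ with $|\alpha|<m$.

**Lemma 2.** *For $p>0$ and $q\ge 0$ we have $\mathcal Ext^p_{\mathcal O_Y}(\mathcal O,R^q)=0$. More precisely, in étale coordinates the inclusion $Z(R^q)\to K^\bullet(R^q)$ is a homotopy equivalence of complexes of abelian sheaves, naturally in $M$.*

*Proof.* We have $I_{q+1}=s(I_q)P_{q+1}+(z)$. So a $P_0$-linear map $f:P_{q+1}\to M$ is continuous exactly when, locally, it kills $(z)^m$ and $s(I_q^m)P_{q+1}$ for some $m$. By (T), taking Taylor coefficients $f_\alpha(u)=f(z^\alpha s(u))$ therefore gives a natural isomorphism of sheaves
$$R^q=C^{q+1}(M)\ \cong\ \bigoplus_{\alpha\in\mathbb N^n}C^q(M).\tag{3}$$
The element $y_i$ acts on $R^q$ through $z_i$, so it acts by a shift: $(y_if)_\alpha=f_{\alpha+e_i}$.

Let $E=\bigoplus_{j\ge0}\mathbb Z$, with the shift $\tau(c_0,c_1,\dots)=(c_1,c_2,\dots)$. Then (3) gives
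$$K^\bullet(R^q)\cong C^q(M)\otimes_{\mathbb Z}\big(E\xrightarrow{\ \tau\ }E\big)^{\otimes n}.$$
The map $\tau$ is split surjective with kernel $\mathbb Z$. So the two-term complex, and hence its $n$th tensor power, is homotopy equivalent to $\mathbb Z$ in degree $0$. Now apply (K). ∎

**Proof of Theorem A.** By Lemmas 1(a) and 2, $M\to R^\bullet$ is a $Z$-acyclic resolution. It is globally defined and functorial in $M$. By Lemma 1(b),
$$C^\bullet(M)\cong Z(R^\bullet)\cong R\mathcal Hom_{\mathcal O_Y}(\mathcal O,M).\qquad∎$$

## 4. Proof of Theorem B

Let $M$ be an $\mathcal O$-module. A cochain $f$ is determined by its values $f(a_1,\dots,a_q):=f(1\otimes a_1\otimes\dots\otimes a_q\otimes1)$ on local functions. For $g\in C^{q-1}(M)$,
$$\begin{aligned}\delta g(a_1,\dots,a_q)={}&a_1\,g(a_2,\dots,a_q)+\sum_{i=1}^{q-1}(-1)^ig(\dots,a_ia_{i+1},\dots)\\&+(-1)^qa_q\,g(a_1,\dots,a_{q-1}).\end{aligned}\tag{4}$$

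**The map $\pi^*$ is well defined.** We check that $\rho(a_1,\dots,a_q)=da_1\otimes\dots\otimes da_q$ defines a cocycle in $C^q((\Omega^1)^{\otimes q})$.

On an affine open $\operatorname{Spec}A$, let $A\oplus\Omega^1_A$ be the square-zero extension, with $\Omega^1_A$ in degree $1$. Then $\rho$ is the degree $q$ component of the ring homomorphism
$$A^{\otimes_k(q+2)}\to(A\oplus\Omega^1_A)^{\otimes_Aq},\qquad a_0\otimes\dots\otimes a_{q+1}\mapsto a_0a_{q+1}\bigotimes_{i=1}^q(a_i+da_i).$$
This homomorphism sends $I_q$ into positive degrees, so it kills $I_q^{q+1}$. Thus $\rho$ is continuous.

Put $T_j=a_j\bigotimes_{i\ne j}da_i$. By the Leibniz rule,
$$\delta\rho(a_1,\dots,a_{q+1})=T_1+\sum_{i=1}^q(-1)^i(T_i+T_{i+1})+(-1)^{q+1}T_{q+1}=0.$$
So every $\mathcal O$-linear map $\varphi:(\Omega^1)^{\otimes q}\to M$ gives a cocycle $\varphi\circ\rho$. When $\varphi$ factors through $\Omega^q$, this cocycle is $\pi^*\varphi$.

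**Antisymmetrization.** Theorem B is local, so fix étale coordinates $t_1,\dots,t_n$. Put $r=\binom nq$. Define $\varepsilon:C^q(M)\to M^r$, with components indexed by $J=(j_1<\dots<j_q)$, by
$$\varepsilon(f)_J=\sum_{\sigma\in S_q}\operatorname{sgn}(\sigma)\,f(t_{j_{\sigma(1)}},\dots,t_{j_{\sigma(q)}}).$$

This map kills coboundaries. Indeed, each middle term of (4) is symmetric in $a_i,a_{i+1}$, so its contributions cancel in pairs. The outer terms differ by the factor $(-1)^q$ and a cyclic permutation of sign $(-1)^{q-1}$, so their contributions cancel each other.

The induced map
$$\varepsilon:\mathcal H^q(C^\bullet(M))\to M^r$$
is surjective. Given $(m_J)$, let $\varphi$ send $dt_{j_1}\otimes\dots\otimes dt_{j_q}$ to $m_J$ when the indices are strictly increasing, and to $0$ otherwise. Then $\varepsilon(\varphi\circ\rho)=(m_J)$.

**The rank count.** The $y_i$ act as zero on $M$, so $K^\bullet(M)$ has zero differential. Theorem A and (K) give an $\mathcal O$-linear isomorphism
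$$\theta_M:M^r\xrightarrow{\ \sim\ }\mathcal H^q(C^\bullet(M)),$$
natural in $M$ and compatible with restriction to open sets. Thus $\eta_M=\varepsilon\theta_M$ is a natural surjective endomorphism of $M^r$.

A section of $M$ over $U$ is a map $\mathcal O_U\to M|_U$. So, by naturality, $\eta_M$ is multiplication by the $r\times r$ matrix $\eta_{\mathcal O}$. A surjective square matrix over a commutative ring is invertible. Hence $\eta_M$ is an isomorphism for every $M$, and so is $\varepsilon:\mathcal H^q(C^\bullet(M))\to M^r$.

Finally, for $\varphi\in\mathcal Hom_{\mathcal O}(\Omega^q,M)$,
$$\varepsilon(\pi^*\varphi)_J=q!\,\varphi(dt_{j_1}\wedge\dots\wedge dt_{j_q}).$$
So $\mathcal H^q(\pi^*)$ is identified with multiplication by $q!$ on $M^{\binom nq}$, which is the zero sheaf for $q>n$. These maps are all bijective exactly when $n!$ acts invertibly on $M$. ∎

## 5. Complexes of coefficients

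The main theorems are now proved. The same two lemmas also give Yekutieli's extensions to complexes.

**Theorem C.**

(a) *Let $M^\bullet$ be a bounded below complex of discrete modules, and give $C^\bullet(M^\bullet)$ its ordinary $\mathcal O_Y$-action, through the values of cochains. There is a functorial isomorphism*
$$\operatorname{Tot}C^\bullet(M^\bullet)\cong R\mathcal Hom_{\mathcal O_Y}(\mathcal O,M^\bullet)\quad\text{in }D(\operatorname{Mod}\mathcal O_Y).$$

(b) *Let $X$ have relative dimension $n$, with $n!\in k^\times$. For any complex $M^\bullet$ of $\mathcal O$-modules, possibly unbounded,*
$$\pi^*:\operatorname{Tot}L^\bullet(M^\bullet)\to\operatorname{Tot}C^\bullet(M^\bullet)$$
*is a quasi-isomorphism. The total complexes may be formed with products or with sums.*

*Proof.* (a) By (3) and induction, each functor $C^q$ is exact on discrete modules.

For discrete $N$ we have $\mathcal H^0(C^\bullet(N))=Z(N)$. Lemmas 1 and 2 give $\mathcal H^i(C^\bullet(N))\cong\mathcal Ext^i_{\mathcal O_Y}(\mathcal O,N)$ as abelian sheaves. So if $N$ is discrete and $Z$-acyclic, the $\mathcal O_Y$-linear inclusion $Z(N)\to C^\bullet(N)$ is a quasi-isomorphism.

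The modules $R^q(M^j)$ are discrete, because cochains are continuous. Hence $N^\bullet=\operatorname{Tot}R^\bullet(M^\bullet)$ is a bounded below resolution of $M^\bullet$ by discrete $Z$-acyclic modules. All the double complexes involved are bounded below in both directions, so we obtain natural $\mathcal O_Y$-linear quasi-isomorphisms
$$\operatorname{Tot}C^\bullet(M^\bullet)\longrightarrow\operatorname{Tot}C^\bullet(N^\bullet)\longleftarrow Z(N^\bullet).$$
The last complex represents $R\mathcal Hom_{\mathcal O_Y}(\mathcal O,M^\bullet)$.

(b) Work in étale coordinates. It suffices to show that, for a single $\mathcal O$-module $M$, the map $\pi^*$ is a homotopy equivalence of complexes of abelian sheaves, with inverse and homotopies natural in $M$. These then commute with the differential of $M^\bullet$ and pass to either total complex.

We use a finite form of the usual perturbation argument (compare [DESW]). Consider the two augmentations
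$$C^\bullet(M)\longrightarrow\operatorname{Tot}K^\bullet(R^\bullet)\longleftarrow K^\bullet(M).$$
The cone of each is the total complex of a double complex whose Koszul degree $p$ lies in $[-1,n]$. The first double complex has a natural contraction in the Koszul direction, by Lemma 2. The second has a natural contraction in the other direction, by Lemma 1(a).

In either case, let $h$ be that contraction and $D$ the total differential. Then $Dh+hD=1+\nu$, where $\nu$ lowers $p$ by one in the first case and raises it by one in the second. So $\nu$ is nilpotent. It commutes with $D$, and therefore $h(1+\nu)^{-1}$ is a natural contraction of the cone.

Both augmentations are thus natural homotopy equivalences, and they yield a natural homotopy equivalence $\psi:C^\bullet(M)\to K^\bullet(M)$. By Theorem B, $\psi\pi^*$ is a quasi-isomorphism between complexes with zero differential, so it is an isomorphism. Hence $\pi^*$ is a natural homotopy equivalence. ∎
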